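\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\newtheorem*{teoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Kodaira fibrations and the octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The slope $c_1^2/c_2$ of a Kodaira fibration is strictly between $2$ and $3$,
and the largest value known to occur is $8/3$, by a theorem of Catanese and
Rollenske. We give a short, self-contained proof of their theorem. The quarter
turns of an octahedron about its three axes lift to automorphisms of a curve of
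genus two, and a $2\times 2$ determinant shows that the three graphs are
disjoint. The K\"unneth formula then provides the required triple covering. The
proof uses neither Riemann's existence theorem nor the monodromy of a family of
punctured curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A surface bundle over a surface has signature zero when its monodromy acts
trivially on cohomology, by a theorem of Chern, Hirzebruch and Serre
\cite{CHS}. The first bundles with nonzero signature were found by Kodaira
\cite{Kod}, Atiyah \cite{At} and Hirzebruch \cite{Hir}. They are cyclic branched
coverings of products of curves, and they belong to the following class.

\begin{df}
A holomorphic submersion with connected fibres from a compact complex surface
$S$ onto a compact curve is a {\bf Kodaira fibration} if it is not a holomorphic
fibre bundle. Its {\bf slope} is
$\nu(S)=c_1^2(S)/c_2(S)=K_S^2/e(S)$.
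\end{df}

By Ehresmann's theorem such a map is a differentiable fibre bundle. One always
has $2<\nu(S)<3$, the upper bound being due to Liu \cite{Liu}. LeBrun asked
whether the slopes stay away from $3$, and recent preprints of Lin \cite{Lin}
and of Ho and Yeung \cite{HY} answer that they do. The classical examples have
slope at most $7/3$. The record, $8/3$, is Theorem~A of Catanese and Rollenske
\cite{CR}, which we reprove in the following explicit form.

\begin{teoA}
Kodaira fibrations of slope $8/3$ exist. More precisely, there is a surface $S$
with $c_1^2(S)=5184$ and $c_2(S)=1944$ which carries two of them: one with base
of genus $82$ and fibres of genus $7$, and one with base of genus $2$ and fibres
of genus $487$.
\end{teoA}

The geometric idea belongs to Catanese and Rollenske
\cite[Example 5.8]{CR}. One finds three automorphisms of a curve of genus two
whose graphs are disjoint and, after an \'etale base change, takes a triple
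covering branched along the graphs.

In \cite{CR} the curve is obtained by Riemann's existence theorem from
generators of type $(3,3,4)$ of $\mathrm{SL}(2,\Z/3)$, and disjointness is
checked through the stabilizers of this action. The triple covering is first
built over one punctured fibre. It is then extended by passing to its stabilizer
under the monodromy of the family, which is the first step of their
`tautological construction', and by comparing divisor classes fibre by fibre.
The slope is deduced from a general formula for the Chern numbers of ramified
coverings. The survey \cite{Cat} also relies on the tautological construction,
and Lee, L\"onne and Rollenske \cite{LLR} make it effective by computing the
monodromy.

Here the group theory is replaced by three matrices: $1+\mathbf i$,
$1+\mathbf j$ and $1+\mathbf k$, where $\mathbf i,\mathbf j,\mathbf k$ are the
quaternion units. They act directly on the equation of the curve, and the
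disjointness of the graphs comes down to the fact that $\lambda^2-\lambda+1=0$
implies $\lambda^3=-1$ (Section~\ref{graphs}). The extension problem does not
arise, because we build the covering over the whole surface at once, from the
cohomology class of the branch curve (Section~\ref{root}). The base change used
for this does not depend on the automorphisms.

The tools are classical. The curve and its octahedral symmetry go back to Bolza
\cite{Bol}. Making the branch class divisible on a homology covering is the
device of Kodaira, Atiyah and Hirzebruch, see \cite[V.14]{BHPV}. Bryan and
Donagi \cite[\S 2.1]{BD} apply it modulo $2$ to two disjoint graphs in genus
two. The direct computation of the Chern numbers is standard, compare
\cite[\S 1.3]{Cat}. Our contribution is the shorter proof: we obtain no new
slope, and we do not discuss the results of \cite{CR} on moduli spaces.

\section{General set-up.}\label{setup}

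Let $B$ be a smooth compact curve of genus two, and let
$\phi_1,\phi_2,\phi_3\in\Aut(B)$ have pairwise disjoint graphs
$\Gamma_1,\Gamma_2,\Gamma_3\subset B\times B$. Let $p\colon C\to B$ be a
connected finite \'etale covering, and put
\[
\Gamma=\Gamma_1+\Gamma_2+\Gamma_3,\qquad X=C\times B,\qquad
D=(p\times\mathrm{id})^*\Gamma .
\]
The curve $D$ is smooth, and it is \'etale over both $C$ and $B$.

In this section and the next we assume that $\sO_X(D)\cong L^{\otimes3}$ for a
line bundle $L$. Sections~\ref{root} and~\ref{graphs} show that all these data
exist. Let $s$ be a section of $L^{\otimes3}$ with divisor $D$, and let
\[
S=\{t\in L : t^3=s\}\longrightarrow X
\]
be the associated cyclic triple covering.

\begin{lem}\label{smooth}
The surface $S$ is smooth, and the projections $S\to C$ and $S\to B$ are
submersions whose fibres are connected of genus at least two.
\end{lem}

\begin{proof}
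Outside $D$ the covering is \'etale. Near a point of $D$ choose coordinates $x$
on $C$ and $y$ on $B$ such that $D=\{x=y\}$. In a suitable trivialization of $L$
the equation of $S$ is $t^3=y-x$. Hence $S$ is smooth and both $(x,t)$ and
$(y,t)$ are local coordinates on it, so both projections are submersions. Each
fibre is a covering of $B$ or of $C$ with a point of total ramification. It is
therefore connected, and of genus at least two.
\end{proof}

\section{Invariants of the triple covering}\label{invariants}

\begin{prop}\label{formulas}
Let $d=3\deg p$. Then
\[
K_S^2=\tfrac{64}{3}\,d,\qquad e(S)=8d,\qquad \nu(S)=\tfrac83,
\]
and both $S\to C$ and $S\to B$ are Kodaira fibrations.
\end{prop}

\begin{proof}
The canonical class $K$ of $B\times B$ satisfies $K^2=8$ and
$K\cdot\Gamma_k=4$, so $\Gamma_k^2=-2$ by adjunction. Since the graphs are
disjoint,
\[
K\cdot\Gamma=12,\qquad \Gamma^2=e(\Gamma)=-6 .
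\]
The map $\pi\colon S\to B\times B$ has degree $d$ and is \'etale outside
$\Gamma$. Moreover $\pi^*\Gamma=3R$, where $R\cong D$ is \'etale of degree $d/3$
over $\Gamma$. Thus $K_S=\pi^*K+2R$, and
\begin{align*}
K_S^2&=d\,\bigl(K+\tfrac23\Gamma\bigr)^2
      =d\,\bigl(8+16-\tfrac83\bigr)=\tfrac{64}{3}\,d,\\
e(S)&=d\,\bigl(e(B\times B)-\tfrac23\,e(\Gamma)\bigr)=d\,(4+4)=8d .
\end{align*}
A curve of genus at least two has finitely many automorphisms. So if one of the
projections were a holomorphic bundle, a finite \'etale covering of $S$ would be
a product of curves, and we would have $K_S^2=2e(S)$.
\end{proof}

\section{Construction of the cube root}\label{root}

\begin{prop}\label{cube}
Let $p\colon C\to B$ be the \'etale covering of degree $81$ defined by the
kernel of $\pi_1(B)\to H_1(B,\Z/3)$. Then $\sO_X(D)$ is the cube of a line
bundle.
\end{prop}

\begin{proof}
The divisor $\Gamma$ has degree $3$ on each horizontal and each vertical curve
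of $B\times B$. By the K\"unneth formula its integral class is therefore
\[
[\Gamma]=3\,(\eta\times1)+3\,(1\times\eta)+\sum_l\alpha_l\times\beta_l ,
\]
where $\eta\in H^2(B,\Z)$ is the class of a point and
$\alpha_l,\beta_l\in H^1(B,\Z)$. Every homomorphism $\pi_1(B)\to\Z$ maps
$\pi_1(C)$ into $3\Z$. Hence each $p^*\alpha_l$ is divisible by $3$, and
$[D]=3\xi$ for some $\xi\in H^2(X,\Z)$.

The two outer terms of the exponential sequence
\[
H^1(X,\sO_X)\longrightarrow\Pic(X)\xrightarrow{\ c_1\ }H^2(X,\Z)
\longrightarrow H^2(X,\sO_X)
\]
are complex vector spaces. Since the last is torsion free, $\xi=c_1(L_0)$ for a
line bundle $L_0$. Since the first is divisible,
$\sO_X(D)\otimes L_0^{-3}$ is a cube.
\end{proof}

\section{Three disjoint graphs of automorphisms}\label{graphs}

For $z=(u,v)\in\C^2$ put $f(z)=uv(u^4-v^4)$. This form has six distinct zeros in
$\PP^1$, so the double covering of $\PP^1$
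\[
B=\bigl\{(z,w) : z\neq0,\ w^2=f(z)\bigr\}\big/\C^*,
\qquad \lambda\cdot(z,w)=(\lambda z,\lambda^3w),
\]
is a smooth curve of genus two. Consider the matrices
\[
A_1=\begin{pmatrix}1+i&0\\0&1-i\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&1\\-1&1\end{pmatrix},\qquad
A_3=\begin{pmatrix}1&i\\i&1\end{pmatrix}.
\]
Writing $A_k=I+E_k$, the $E_k$ are the usual quaternion units, and for all
complex numbers $t_0,\dots,t_3$ we have
\begin{equation}\label{norm}
\det(t_0I+t_1E_1+t_2E_2+t_3E_3)=t_0^2+t_1^2+t_2^2+t_3^2 .
\end{equation}
From $(1\pm i)^4=-4$ and $(a+b)^4-(a-b)^4=8ab(a^2+b^2)$ we get
\begin{align*}
f(A_1z)&=2uv\cdot(-4)(u^4-v^4),\\
f(A_2z)&=(v^2-u^2)\cdot 8uv(u^2+v^2),\\
f(A_3z)&=i(u^2+v^2)\cdot 8iuv(u^2-v^2).
\end{align*}
All three are equal to $-8f(z)$. Fixing one number $c$ with $c^2=-8$, we obtain
automorphisms of $B$,
\[
\phi_k[z,w]=[A_kz,\,cw]\qquad(k=1,2,3).
\]

\begin{prop}\label{disjoint}
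The graphs of $\phi_1,\phi_2,\phi_3$ are pairwise disjoint.
\end{prop}

\begin{proof}
Let $j\neq k$ and $M=A_k^{-1}A_j$. Then $f\circ M=f$. Since $\det A_k=2$,
formula \eqref{norm} gives
\[
\det(M-\lambda I)=\tfrac12\det(A_j-\lambda A_k)
=\tfrac12\bigl((1-\lambda)^2+1+\lambda^2\bigr)=\lambda^2-\lambda+1 .
\]
So $M$ has two distinct eigenvalues, both with $\lambda^3=-1$, and it acts on
$\PP^1$ with order three and with two fixed points. It permutes the six zeros of
$f$. The number of zeros that it fixes is a multiple of three and at most two,
so it fixes none.

Suppose that $\phi_j[z,w]=\phi_k[z,w]$. Then $Mz=\lambda z$ and $w=\lambda^3w$
for some $\lambda$. As $\lambda^3=-1$, we get $w=0$. Hence $[z]$ is a zero of
$f$ fixed by $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Propositions~\ref{disjoint} and~\ref{cube} supply the data of
Section~\ref{setup}, with $\deg p=81$. By Proposition~\ref{formulas} with
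$d=243$, both $S\to C$ and $S\to B$ are Kodaira fibrations of slope $8/3$, with
$K_S^2=5184$ and $e(S)=1944$. The bases have genus $b=82$ and $b=2$, and
$e(S)=4(b-1)(g-1)$ gives the fibre genera $g=7$ and $g=487$.
\end{proof}

\begin{rem}
The zeros $0,\infty,\pm1,\pm i$ of $f$ are the vertices of a regular octahedron,
and $A_1,A_2,A_3$ act on the sphere as quarter turns about its three axes. The
automorphisms $\phi_k^{-1}\phi_j$ with $j\neq k$ have order six, like those used
in \cite{CR}. Since $D$ is \'etale over both factors, $S$ is a double \'etale
Kodaira fibration in the terminology of that paper.
\end{rem}

\begin{thebibliography}{BHPV}

\bibitem[At]{At}
M.~F. Atiyah, \emph{The signature of fibre-bundles}, in: Global Analysis (Papers
in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex
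surfaces}, second edition, Springer, 2004.

\bibitem[Bo]{Bol}
O.~Bolza, \emph{On binary sextics with linear transformations into themselves},
Amer. J. Math. \textbf{10} (1887), 47--70.

\bibitem[BD]{BD}
J.~Bryan and R.~Donagi, \emph{Surface bundles over surfaces of small genus},
Geom. Topol. \textbf{6} (2002), 59--67.

\bibitem[Ca]{Cat}
F.~Catanese, \emph{Kodaira fibrations and beyond: methods for moduli theory},
Jpn. J. Math. \textbf{12} (2017), 91--174.

\bibitem[CR]{CR}
F.~Catanese and S.~Rollenske, \emph{Double Kodaira fibrations}, J. Reine Angew.
Math. \textbf{628} (2009), 205--233. We refer to the version
arXiv:math/0611428 of November 2006.

\bibitem[CHS]{CHS}
S.~S. Chern, F.~Hirzebruch and J.-P. Serre, \emph{On the index of a fibered
manifold}, Proc. Amer. Math. Soc. \textbf{8} (1957), 587--596.

\bibitem[Hi]{Hir}
F.~Hirzebruch, \emph{The signature of ramified coverings}, in: Global Analysis
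(Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 253--265.

\bibitem[HY]{HY}
P.~T. Ho and S.-K. Yeung, \emph{The slope of Kodaira fibrations}, preprint,
2026, arXiv:2612.28609.

\bibitem[Ko]{Kod}
K.~Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse
Math. \textbf{19} (1967), 207--215.

\bibitem[LLR]{LLR}
J.~A. Lee, M.~L\"onne and S.~Rollenske, \emph{Double Kodaira fibrations with
small signature}, Internat. J. Math. \textbf{31} (2020), 2050052.

\bibitem[Lin]{Lin}
Y.~Lin, \emph{Chern slope of Kodaira fibrations}, preprint, 2026,
arXiv:2612.14898.

\bibitem[Liu]{Liu}
K.~Liu, \emph{Geometric height inequalities}, Math. Res. Lett. \textbf{3}
(1996), 693--702.

\end{thebibliography}

\end{document}
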